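\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\A}{\mathbb A}
\newcommand*{\F}{\mathbb F}
\newcommand*{\bG}{\mathbf G}
\newcommand*{\bSpin}{\mathbf{Spin}}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\bt}{b^{(2)}}

\title[Trees and \(S\)-arithmetic spinor groups]{Trees and the
\(\ell^2\)-cohomology of \(S\)-arithmetic spinor groups with the same
finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G30 (Primary), 20E08, 20E18 (Secondary)}
\keywords{L2-Betti numbers, profinite completion, groups acting on trees}

\begin{document}

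\begin{abstract}
Kammeyer and Sauer found \(S\)-arithmetic spinor groups with isomorphic
profinite completions whose \(\ell^2\)-cohomology lies in different degrees.
We give a simpler proof, in which one Mayer--Vietoris argument on a tree
replaces the \(\ell^2\)-theory of locally compact groups. It needs no lower
bound on the primes in~\(S\).
\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a finitely generated group \(\Gamma\) are recorded in
its profinite completion \(\widehat\Gamma\). An invariant is \emph{profinite}
on a class of groups if, within that class, it depends only on
\(\widehat\Gamma\).

On the class of finitely presented residually finite groups, the first
\(\ell^2\)-Betti number is profinite by
Bridson--Conder--Reid~\cite[Corollary~3.3]{BCR}. Reid~\cite[6.2]{Reid} pointed
out that arithmetic groups constructed by Aka~\cite{Aka} rule out the same
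statement in certain higher degrees. Kammeyer--Sauer~\cite[Theorem~1]{KS} then
ruled it out in every degree \(k\ge2\). They proved the following theorem under
the additional hypothesis \(p_1,\ldots,p_k\ge89\), which is also present in the
recent survey~\cite[Section~3.2]{KK}.

\begin{theorem}\label{thm:main}
Let \(m=p_1\cdots p_k\) be a product of \(k\ge2\) distinct primes, each
congruent to \(17\) modulo \(24\). Put
\[ q_\pm=\langle\pm1,\,\pm1,\,\pm1,\,\pm m,\,3\rangle
   \quad\text{and}\quad \Gamma^k_\pm=\bSpin(q_\pm)(\Z[\tfrac1m]). \]
The profinite completions of \(\Gamma^k_+\) and \(\Gamma^k_-\) are isomorphic.
The number \(\bt_n(\Gamma^k_+)\) is positive exactly for \(n=k\), and
\(\bt_n(\Gamma^k_-)\) is positive exactly for \(n=k+2\).
\end{theorem}

The integral structure on the spinor groups is the one used in~\cite{KS} and is
recalled in Section~\ref{sec:profinite}. The proof will also show that the
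groups are residually finite and finitely presented.

The purpose of this note is to simplify the computation of the \(\ell^2\)-Betti
numbers. The original argument works with Petersen's \(\ell^2\)-Betti numbers
of locally compact groups~\cite{Petersen}. It passes from the lattice to the
ambient group by the theorem of Kyed--Petersen--Vaes~\cite{KPV} and separates
the places by Petersen's K\"unneth formulas. It then treats the \(p\)-adic
factors by results of Dymara--Januszkiewicz~\cite{DJ} and
Petersen--Valette~\cite{PV}, which is where the bound \(89\) arises. We use
none of these results, nor Gaboriau's proportionality theorem~\cite{Gaboriau}.
Instead we invert the primes one at a time and show that \emph{each new prime
shifts the \(\ell^2\)-cohomology up by one degree}. The reason is that the new
group acts on a locally finite tree with stabilizers commensurable with the old
group, and for such an action we prove
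\[ \bt_{n+1}(\Gamma)=\sum_{v\in\Gamma\backslash V}
   \Bigl(\frac{\deg v}{2}-1\Bigr)\,\bt_n(\Gamma_v), \]
where \(V\) is the vertex set. The proof takes a page and uses only the first
properties of von Neumann dimension. The induction starts from a finite group
for \(q_+\) and from a hyperbolic \(4\)-manifold for \(q_-\), that is, in
degree \(0\) and in degree \(2\). This is carried out in
Section~\ref{sec:trees}.

The argument has several precursors. Splitting an \(S\)-arithmetic group along
a tree goes back to Ihara and Serre~\cite[II.1.4]{Serre}.
Fern\'os--Valette~\cite[Section~5]{FV} apply the Mayer--Vietoris sequence to
\(\ell^2\)-Betti numbers of graphs of groups, and
\cite[Proposition~14]{PV} is a locally compact counterpart of our formula for
\(n=0\). Playing infinite index against finite dimension is the principle
behind the vanishing theorems of L\"uck~\cite[Theorem~7.2]{Lueck},
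Gaboriau~\cite[Th\'eor\`eme~6.8]{Gaboriau}, and S\'anchez-Peralta~\cite{SP} for
groups with suitable normal subgroups. For commensurated subgroups, see
Bader--Furman--Sauer~\cite{BFS}.

For the isomorphism \(\widehat{\Gamma^k_+}\cong\widehat{\Gamma^k_-}\) we claim
no new idea. As in \cite{Aka} and~\cite{KS}, it follows from the
\emph{congruence subgroup property (CSP)} and from local isometries of
quadratic forms. Section~\ref{sec:csp} deduces CSP from the same theorems of
Kneser and Prasad--Rapinchuk that are quoted in~\cite{KS}.
Section~\ref{sec:profinite} writes down the isometries. No result
of~\cite{KS} is assumed.

\section{The congruence kernel of a spinor group}
\label{sec:csp}

Throughout, \(m\) is as in Theorem~\ref{thm:main},
\(S=\{\infty,p_1,\ldots,p_k\}\), and \(q\) is either of the forms \(q_\pm\).
The \(\Q\)-group \(\bG=\bSpin(q)\) is simply connected and absolutely almost
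simple. Its rank over an extension field is the Witt index of \(q\) over that
field~\cite[22.6 and 23.4]{Borel}. Since \(p_i\equiv1\pmod 4\), the number
\(-1\) is a square in \(\Q_{p_i}\). Hence \(q\) and \(\bG\) are isotropic over
each \(\Q_{p_i}\).

Define integral points by means of any embedding \(\bG\subset\mathbf{GL}_N\).
Let \(\Gamma=\bG(\Z[\frac1m])\), and let \(\A_S\) be the ring of adeles without
the components in \(S\). Write \(\widehat G\) for the completion of \(\bG(\Q)\)
in the topology for which the finite index subgroups of \(\Gamma\) form a
neighborhood base of the identity. As \(\bG(\Q_{p_1})\) is noncompact, strong
approximation holds. It gives the two standard extensions of topological groups
\[ 1\to C\to\widehat\Gamma\to\prod_{p\nmid m}\bG(\Z_p)\to1,
   \qquad 1\to C\to\widehat G\to\bG(\A_S)\to1 \]
with the same profinite kernel \(C\), the \emph{congruence kernel}; see
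\cite[2.2 and 3.4]{PR-survey}. We quote three theorems.

\begin{enumerate}[(A)]
\item For a nondegenerate rational form in at least five variables, the group
\(\bSpin(q)(\Q)\) has no proper noncentral normal subgroup. In particular, it
is perfect (Kneser~\cite[Satz~C]{Kneser56}; see also \cite[Chapter~9]{PlR}).
\item If in addition the Witt indices of \(q\) at the places in \(S\) add up to
at least two, then \(C\) is central in \(\widehat G\)
(Kneser~\cite[Satz~11.1]{Kneser79}, with Vaserstein's extension to five
variables in Zusatz~1 of that paper).
\item If a simply connected absolutely almost simple \(\Q\)-group \(\bG\) is
isotropic at a finite place in \(S\), then every topological central extension
of \(\bG(\A_S)\) by \(\R/\Z\) that splits over the abstract group \(\bG(\Q)\)
is trivial (Prasad--Rapinchuk~\cite[Main Theorem]{PR}; see also
\cite[3.2 and Theorem~3]{PR-survey}).
\end{enumerate}

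All three apply here, and (B) is the only place where we use \(k\ge2\).

\begin{proposition}\label{prop:csp}
We have \(\widehat\Gamma\cong\prod_{p\nmid m}\bG(\Z_p)\).
\end{proposition}

\begin{proof}
By (B), the compact group \(C\) is abelian. So it suffices to show that every
continuous character \(\chi\colon C\to\R/\Z\) vanishes. Again by (B), the group
\[ (\widehat G\times\R/\Z)\,/\,\{(c,-\chi(c)) : c\in C\} \]
is a topological central extension of \(\bG(\A_S)\) by \(\R/\Z\). The inclusion
\(\bG(\Q)\subset\widehat G\) splits it over \(\bG(\Q)\). By (C), it has a
continuous homomorphic retraction onto \(\R/\Z\), and this extends \(\chi\) to
a continuous character of \(\widehat G\). By (A), the extended character
vanishes on the dense subgroup \(\bG(\Q)\). Thus \(\chi=0\).
\end{proof}

\section{Norm forms and profinite completions}
\label{sec:profinite}

We now fix the integral structure. Let \(R\) be a domain of characteristic zero
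with fraction field \(F\). The Clifford algebra \(\mathrm{Cl}(q,R)\) of
\((R^5,q)\) is free over \(R\) on the monomials \(e_{i_1}\cdots e_{i_r}\) with
\(i_1<\cdots<i_r\). Let \(*\) be the involution that reverses products of
vectors. The group \(\bG(F)\) consists of the even elements
\(g\in\mathrm{Cl}(q,F)\) with \(g^*g=1\) and \(gF^5g^{-1}=F^5\). Left
multiplication, written in the monomial basis, embeds \(\bG\) into
\(\mathbf{GL}_{32}\). Since \(\mathrm{Cl}(q,R)\) is a unital ring stable under
\(*\), and \(g^{-1}=g^*\), the \(R\)-points for this embedding are
\[ \bG(R)=\bG(F)\cap\mathrm{Cl}(q,R). \]
In~\cite{KS}, the group \(\bG(R)\) is defined as the stabilizer, under right
multiplication, of the image of \(\bigwedge R^5\) in the Clifford algebra. The
\(e_i\) are orthogonal, so this image is \(\mathrm{Cl}(q,R)\), and the two
definitions agree.

\begin{lemma}\label{lem:isometry}
For \(p\nmid m\), the forms \(q_+\) and \(q_-\) are isometric over \(\Z_p\).
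\end{lemma}

\begin{proof}
It suffices to show that \(\langle1,1,1,m\rangle\) is isometric to its
negative. In a quadratic or quaternion algebra over \(\Z_p\), an element of
norm \(-1\) is a unit, and multiplication by it is an isometry from the norm
form to its negative.

Let \(p\) be odd and \(a\in\{1,m\}\). The subsets \(\{x^2\}\) and
\(\{-1-ay^2\}\) of \(\F_p\) have \((p+1)/2\) elements each, so they meet. By
Hensel's lemma, \(x^2+ay^2=-1\) has a solution in \(\Z_p\). As
\(\langle1,a\rangle\) is the norm form of \(\Z_p[t]/(t^2+a)\), both
\(\langle1,1\rangle\) and \(\langle1,m\rangle\) are isometric to their
negatives.

For \(p=2\) we use Aka's isometry~\cite[Lemma~2]{Aka}. The units \(m\) and
\(-7\) are congruent to \(1\) modulo \(8\), hence squares in \(\Z_2\). So
\(\langle1,1,1,m\rangle\) is isometric to the norm form of the Hamilton
quaternions over \(\Z_2\), and the quaternion with coordinates
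\((2,1,1,\sqrt{-7})\) has norm \(-1\).
\end{proof}

\begin{proposition}\label{prop:completions}
The profinite groups \(\widehat{\Gamma^k_+}\) and \(\widehat{\Gamma^k_-}\) are
isomorphic.
\end{proposition}

\begin{proof}
For \(p\nmid m\), the isometry of Lemma~\ref{lem:isometry} extends to a
\(\Z_p\)-algebra isomorphism
\(\mathrm{Cl}(q_+,\Z_p)\cong\mathrm{Cl}(q_-,\Z_p)\) that respects vectors,
parity, and~\(*\). It restricts to an isomorphism of topological groups
\(\bSpin(q_+)(\Z_p)\cong\bSpin(q_-)(\Z_p)\). Take the product over all
\(p\nmid m\) and apply Proposition~\ref{prop:csp}.
\end{proof}

\begin{remark}
CSP is intrinsic to this half of the theorem. Grant it only for the
\(\Q\)-isotropic form \(q_-\). Then Proposition~\ref{prop:completions} and
Lemma~\ref{lem:isometry} make
\(\widehat{\Gamma^k_+}\to\prod_{p\nmid m}\bSpin(q_+)(\Z_p)\) a surjection
between isomorphic finitely generated profinite groups. Such groups are
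Hopfian, so CSP for the anisotropic form \(q_+\) follows.
\end{remark}

\section{Locally finite trees and
\texorpdfstring{\(\ell^2\)}{l2}-cohomology}
\label{sec:trees}

For the moment, let \(\Gamma\) be any countable group. By a \emph{model} for
\(\Gamma\) we mean a contractible free \(\Gamma\)-CW complex \(X\) with
finitely many orbits of cells in each dimension. A group with a model is
\emph{of type \(F_\infty\)}, and this property is a commensurability
invariant~\cite[Corollary~7.2.4]{Geoghegan}. Let \(C^*(X)\) be the complex of
square summable cellular cochains, and let \(\cH^n(X)\) be its reduced
cohomology. The Hilbert space \(\cH^n(X)\) depends only on the cell structure
of \(X\). The group enters through the von Neumann dimension in
\[ \bt_n(\Gamma)=\dim_\Gamma\cH^n(X)<\infty. \]
An equivariant cellular map between two models for the same group is an
equivariant homotopy equivalence, so it induces isomorphisms on \(\cH^n\).

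We need the following basic facts about Hilbert modules
\cite[Theorem~1.12, Lemma~1.24, and Theorem~1.21]{Lueck}. The dimension
vanishes only for the zero module. It is additive in short weakly exact
sequences, hence monotone under injective morphisms, and it is preserved by
induction. A short exact sequence of complexes of finitely generated Hilbert
modules gives a long weakly exact sequence in reduced cohomology. Here
\emph{weakly exact} means that each image is dense in the next kernel.

Finally, for a finitely generated Hilbert \(\Gamma\)-module \(K\) and a
subgroup \(\Lambda\le\Gamma\) of finite or infinite index, we have
\begin{equation}\label{eq:restriction}
  \dim_\Lambda K=[\Gamma:\Lambda]\cdot\dim_\Gamma K,
\end{equation}
where \(\infty\cdot0=0\). Indeed, let \(K\) be the image of an equivariant
orthogonal projection \(P\) on \(\ell^2(\Gamma)^r\), and let
\(u_1,\ldots,u_r\) be the standard generators. Then \(\dim_\Lambda K\) is the
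sum over the cosets \(\Lambda\gamma\) of the numbers
\(\sum_i\langle P\gamma u_i,\gamma u_i\rangle\), each of which equals
\(\dim_\Gamma K\). In particular,
\(\bt_n(\Lambda)=[\Gamma:\Lambda]\,\bt_n(\Gamma)\) if \(\Gamma\) has a model and
the index is finite.

\begin{theorem}\label{thm:tree}
Let \(\Gamma\) act without inversions and with finite quotient on an infinite,
locally finite tree with vertex set \(V\). Suppose that the vertex stabilizers
\(\Gamma_v\) are of type \(F_\infty\). Then \(\Gamma\) is of type \(F_\infty\),
we have \(\bt_0(\Gamma)=0\), and for all \(n\ge0\),
\[ \bt_{n+1}(\Gamma)=\sum_{v\in\Gamma\backslash V}
   \Bigl(\frac{\deg v}{2}-1\Bigr)\,\bt_n(\Gamma_v). \]
\end{theorem}

\begin{proof}
Let \(E\) be the set of edges. Orient the edges \(\Gamma\)-invariantly and
denote the ends of \(e\) by \(e^-\) and \(e^+\). By local finiteness,
\(\Gamma_e\) has finite index in \(\Gamma_{e^\pm}\), so it is of type
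\(F_\infty\).

Realize the quotient graph of groups by a graph of classifying spaces with
finite skeleta. The total space is a classifying space for \(\Gamma\)
\cite[Sections~3 and~4]{SW}, so its universal cover \(X\) is a model for
\(\Gamma\). The complex \(X\) consists of a model \(X_v\) for each
\(\Gamma_v\) and of a cylinder \(X_e\times[0,1]\) over a model \(X_e\) for each
\(\Gamma_e\). The cylinders are attached along cellular \(\Gamma_e\)-maps
\(f_e^\pm\colon X_e\to X_{e^\pm}\), and \(\Gamma\) permutes the pieces as it
permutes \(V\) and \(E\). Restricting cochains to the vertex spaces gives the
exact sequence
\[ 0\longrightarrow\bigoplus_{e\in E}C^{*-1}(X_e)\longrightarrow C^*(X)
   \longrightarrow\bigoplus_{v\in V}C^*(X_v)\longrightarrow0, \]
in which the sums are Hilbert sums. Put \(A^n=\bigoplus_{v\in V}\cH^n(X_v)\)
and \(B^n=\bigoplus_{e\in E}\cH^n(X_e)\). We obtain the weakly exact
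Mayer--Vietoris sequence
\[ 0\to\cH^0(X)\to A^0\xrightarrow{\ \delta\ }B^0\to\cH^1(X)\to
   A^1\xrightarrow{\ \delta\ }B^1\to\cdots, \]
where, up to sign, \((\delta x)_e=(f_e^+)^*x_{e^+}-(f_e^-)^*x_{e^-}\).

The main point is that \(K=\ker(\delta\colon A^n\to B^n)\) is zero for every
\(n\). Since \(\Gamma_e\) has finite index in \(\Gamma_{e^\pm}\), the complexes
\(X_{e^\pm}\) are also models for \(\Gamma_e\). Hence both maps
\((f_e^\pm)^*\) are isomorphisms. So if \(x\in K\) vanishes at one end of an
edge, it vanishes at the other end. As the tree is connected, evaluation at any
vertex \(w\) is therefore an injective morphism of Hilbert \(\Gamma_w\)-modules
\(K\to\cH^n(X_w)\). By~\eqref{eq:restriction},
\[ [\Gamma:\Gamma_w]\cdot\dim_\Gamma K=\dim_{\Gamma_w}K
   \le\bt_n(\Gamma_w)<\infty. \]
The set \(V\) is infinite and has finitely many orbits, so we can choose \(w\)
with \([\Gamma:\Gamma_w]=\infty\). This forces \(K=0\).

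Consequently \(\cH^0(X)=0\), and \(0\to A^n\to B^n\to\cH^{n+1}(X)\to0\) is
weakly exact. The modules \(A^n\) and \(B^n\) are sums of induced modules, one
for each orbit, so
\[ \bt_{n+1}(\Gamma)=\sum_{e\in\Gamma\backslash E}\bt_n(\Gamma_e)
   -\sum_{v\in\Gamma\backslash V}\bt_n(\Gamma_v). \]
To rewrite the first sum, add up \(\bt_n(\Gamma_e)\) over the \(\Gamma\)-orbits
of incident pairs \((v,e)\). Each orbit of edges is counted twice. For fixed
\(v\), the \(\Gamma_v\)-orbit of an edge \(e\) at \(v\) has
\([\Gamma_v:\Gamma_e]\) elements and contributes
\(\bt_n(\Gamma_e)=[\Gamma_v:\Gamma_e]\,\bt_n(\Gamma_v)\). Hence
\[ 2\sum_{e\in\Gamma\backslash E}\bt_n(\Gamma_e)
   =\sum_{v\in\Gamma\backslash V}\deg v\cdot\bt_n(\Gamma_v), \]
and the formula follows.
\end{proof}

We return to \(\bG=\bSpin(q)\) and set
\(\Lambda_j=\bG(\Z[\frac1{p_1\cdots p_j}])\) for \(0\le j\le k\). Thus
\(\Lambda_0=\bG(\Z)\) and \(\Lambda_k=\Gamma^k_\pm\).

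\begin{proposition}\label{prop:action}
For \(1\le j\le k\), the group \(\Lambda_j\) acts without inversions and with
finite quotient on a locally finite tree in which every vertex has degree at
least three. The vertex stabilizers are commensurable with \(\Lambda_{j-1}\).
\end{proposition}

\begin{proof}
Let \(p=p_j\). As \(-1\) is a square in \(\Q_p\), we have
\(q\cong\langle1,-1\rangle\perp\langle1,3,m\rangle\) over \(\Q_p\). The number
\(-3\) is not a square in \(\F_p\), for otherwise \((-1+\sqrt{-3})/2\) would
have order three in \(\F_p^\times\), whereas \(p\equiv2\pmod3\). So an equation
\(x^2+3y^2+mz^2=0\) in \(\Z_p\) implies that \(p\) divides \(x\) and \(y\).
Since \(p^2\nmid m\), it then divides \(z\) as well. Thus
\(\langle1,3,m\rangle\) has no primitive zero, \(q\) has Witt index one over
\(\Q_p\), and \(\bG\) has \(\Q_p\)-rank one.

For a simply connected absolutely almost simple \(\Q_p\)-group of rank one, the
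Bruhat--Tits building is a locally finite tree with all degrees at least three.
The group of \(\Q_p\)-points acts on it without inversions, transitively on
edges, and with compact open stabilizers~\cite[Section~2]{Tits}. We restrict
this action to \(\Lambda_j\). Any two compact open subgroups of \(\bG(\Q_p)\)
are commensurable. So the vertex stabilizers in \(\Lambda_j\) are commensurable
with \(\Lambda_j\cap\bG(\Z_p)=\Lambda_{j-1}\).

Finally, by the finiteness of the class number~\cite[Theorem~5.1]{PlR}, the set
\(\bG(\Q)\backslash\bG(\A_f)/\prod_l\bG(\Z_l)\) is finite, where \(\A_f\) is
the ring of finite adeles and \(l\) runs through all primes. View
\(g,h\in\bG(\Q_p)\) as adeles whose other components are \(1\). If
\(h=\gamma gu\) with \(\gamma\in\bG(\Q)\) and \(u\in\prod_l\bG(\Z_l)\), then
\(\gamma\) is integral at all \(l\ne p\), so \(\gamma\in\Lambda_j\). Therefore
\(\Lambda_j\backslash\bG(\Q_p)/\bG(\Z_p)\) is finite. The compact group
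\(\bG(\Z_p)\) has finite orbits in the tree, so \(\Lambda_j\) has finitely many
orbits of edges.
\end{proof}

The start of the induction is classical. The fundamental group of a complete
hyperbolic \(4\)-manifold of finite volume has a finite classifying space,
obtained by cutting off the cusps, and its \(n\)-th \(\ell^2\)-Betti number is
positive exactly for \(n=2\). This is Dodziuk's computation of the
\(L^2\)-harmonic forms on hyperbolic space~\cite{Dodziuk}, which applies to
quotients of finite volume by Cheeger--Gromov~\cite{CG}; see also
\cite[Section~1]{Kammeyer}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:completions}. For the second, call
a group \emph{concentrated in degree \(d\)} if it is of type \(F_\infty\) and
its \(n\)-th \(\ell^2\)-Betti number is positive exactly for \(n=d\). This
property is a commensurability invariant.

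Suppose that \(\Lambda_{j-1}\) is concentrated in degree \(d\). Then so are the
vertex stabilizers in Proposition~\ref{prop:action}. All degrees in that tree
are at least three, so the tree is infinite and all coefficients in
Theorem~\ref{thm:tree} are positive. Hence \(\Lambda_j\) is concentrated in
degree \(d+1\).

The form \(q_+\) is positive definite. So in this case \(\Lambda_0\) is finite,
hence concentrated in degree \(0\), and \(\Gamma^k_+\) is concentrated in
degree \(k\).

The form \(q_-\) has signature \((1,4)\). So in this case \(\Lambda_0\) is a
lattice in \(\mathrm{Spin}(1,4)\) by the theorem of Borel and
Harish-Chandra~\cite[Theorem~4.13]{PlR}. Its congruence subgroup of level \(3\)
is torsion-free by Minkowski's lemma, and is therefore the fundamental group of
a complete hyperbolic \(4\)-manifold of finite volume. Hence \(\Lambda_0\) is
concentrated in degree \(2\), and \(\Gamma^k_-\) is concentrated in degree
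\(k+2\).
\end{proof}

\end{document}
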